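\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\frg}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\vp}{\varphi}
\newcommand{\ovl}{\overline}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\hS}{\widehat S}
\newcommand{\tS}{\widetilde S}
\newcommand{\bx}[2]{\fbox{$#1$}_{\,#2}}

\title{\textbf{\large Adapted Sequences and Polyhedral Realizations of Crystal Bases:\\ a short proof of the tableaux description}}
\author{Claude}
\date{Autonomous unpublished manuscript}

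\begin{document}
\maketitle

\begin{abstract}
If a pair $(\iota,\lambda)$ is ample, Nakashima's polyhedral realization presents the crystal base $B(\lambda)$ as the set of lattice points on which a family $\Xi_\iota[\lambda]$ of affine functions is non-negative. For classical Lie algebras, Kanakubo and Nakashima proved that $(\iota,\lambda)$ is ample whenever $\iota$ is adapted, and they listed $\Xi_\iota[\lambda]$ by column tableaux.

We give a short, self-contained proof of their theorem. After one layer of variables is added in front of $\iota$, the inequalities for $B(\lambda)$ become truncations of translates of those for $B(\infty)$. The latter are determined by one counting formula, valid in all four types. The same argument yields the tableaux descriptions of $B(\infty)$ and of the functions $\varepsilon_k^*$.
\end{abstract}

\section{Introduction}

Crystal bases \cite{K1,L} turn many questions about a quantum group $U_q(\frg)$ into combinatorics. Given an infinite sequence $\iota$ of indices of simple roots, the crystals $B(\infty)$ and $B(\lambda)$ can be embedded in the lattice $\ZZ^\infty$. Nakashima and Zelevinsky \cite{NZ} and Nakashima \cite{N99} described the images by families $\Xi_\iota$ and $\Xi_\iota[\lambda]$ of inequalities, generated by certain piecewise-linear operators. These descriptions require the positivity condition and the ample condition, respectively. For the sequence $(\dots,n,\dots,1,n,\dots,1)$ in finite type, the inequalities were worked out in \cite{NZ,N99,H}.

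Kanakubo and Nakashima treated all adapted sequences in types A, B, C and D. In \cite{KaN} they identified $\Xi_\iota$ with a set $\Tab_{{\rm X},\iota}$ of column tableaux. The main theorem of \cite{KaN2} states that $(\iota,\lambda)$ is ample for every dominant integral weight $\lambda$, and that
\[
\Xi_\iota[\lambda]=\Tab_{{\rm X},\iota}[\lambda]\cup\Tab_{{\rm X},\iota}
\]
for a second explicit set $\Tab_{{\rm X},\iota}[\lambda]$. Their proof lists the action of each operator on each kind of tableau. For each type and each local shape of $\iota$, it then estimates the indices of the variables that occur and reruns the arguments of \cite{KaN}. Analogues in affine types are given in \cite{Ka1}, and the result of \cite{KaN} is used in \cite{Ka2} to relate the inequalities to monomial crystals. We know of no other proof of the theorem.

In this article we prove the theorems of both \cite{KaN} and \cite{KaN2}, using no result from either paper. We allow the first index of the variables $x_{s,k}$ to be any integer, and we call the action of an operator on a positive coefficient a \emph{descent}. The proof has three steps.
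\begin{enumerate}
\item Each coefficient of a column is a fixed multiple of the number of moves out of the column minus the number of moves into it, counted with prescribed labels. Stability under all the operators follows at once.
\item Among the moves that produce a given function, one with the smallest label is a descent. Hence the columns give exactly the functions obtained from $x_{s,k}$ by descents.
\item Applied to $x_{0,k}$, these two facts imply ampleness and determine $\Xi_\iota[\lambda]$. This step uses neither tableaux nor the type of $\frg$, and it replaces all the index estimates.
\end{enumerate}

As an illustration, take $\frg$ of type ${\rm A}_2$ and $\iota=(\dots,2,1,2,1)$. The descents starting from $x_{0,1}$ and $x_{0,2}$ are
\[
x_{0,1}\longrightarrow x_{0,2}-x_{1,1}\longrightarrow -x_{1,2},\qquad
x_{0,2}\longrightarrow x_{1,1}-x_{1,2}\longrightarrow -x_{2,1}.
\]
Raising all first indices by $s\geq1$ gives $\Xi_\iota$. Now keep instead the functions reached by acting exactly once on a variable $x_{0,j}$, and erase these variables. What is left is $-x_{1,1}$ for $k=1$, and $x_{1,1}-x_{1,2}$ and $-x_{2,1}$ for $k=2$. Adding $\langle h_k,\lambda\rangle$ gives the remaining non-zero elements of $\Xi_\iota[\lambda]$.

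Several ingredients are borrowed. The tableaux and the identities between boxes come from \cite{KaN}. They go back to the tableau sums of \cite{KS,Nj}, as does the cancellation between consecutive boxes, which \cite{KaN} uses case by case. Variables indexed by all integers are standard for monomial crystals \cite{K4,Nj}, and our triangularity argument is akin to the right-negativity argument of Frenkel and Mukhin \cite{FM}. For a modified operator, Kanakubo \cite{Ka2} considered descents under the name ``positive actions'' and noted that positivity follows if they generate the whole orbit. The first part of the proof of Proposition \ref{reduction} is this remark. What we add is the uniform count in step 1, the choice of the move in step 2, and the deduction of the $\lambda$-dependent inequalities in step 3.

The article is organized as follows. Sect.\,2 recalls polyhedral realizations. Sect.\,3 and Sect.\,4 state the theorems for $B(\infty)$ and $B(\lambda)$. Steps 1 and 2 are carried out in Sect.\,5, and step 3 in Sect.\,6.

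\section{Crystals and their polyhedral realizations}

\subsection{Notations}

Let $\frg$ be a symmetrizable Kac--Moody algebra with index set $I=\{1,\dots,n\}$ and Cartan matrix $a_{i,j}=\langle h_i,\alpha_j\rangle$. We call $i$ and $j$ \emph{neighbours} if $a_{i,j}<0$. Throughout, $\lambda$ is a dominant integral weight and $\lambda_k:=\langle h_k,\lambda\rangle$. On $B(\infty)$ we put $\varepsilon_k^*:=\varepsilon_k\circ *$, where $*$ is Kashiwara's involution.

Fix a sequence $\iota=(\dots,i_2,i_1)$ in $I$ in which $i_r\neq i_{r+1}$ and every index occurs infinitely often. Let $\iota^{(k)}$ be the least $r$ with $i_r=k$. Let $r^{(+)}$ and $r^{(-)}$ be the next and the previous position carrying the index $i_r$, with $r^{(-)}=0$ if there is no previous one.

\subsection{Polyhedral realizations of $B(\infty)$ and $B(\lambda)$}

Let $\ZZ^\infty$ be the lattice of finitely supported integer sequences, with coordinate functions $x_r$ $(r\geq1)$. We write $\Psi_\iota:B(\infty)\hookrightarrow\ZZ^\infty$ and $\Psi_\iota^{(\lambda)}:B(\lambda)\hookrightarrow\ZZ^\infty$ for the embeddings of \cite{K3,NZ} and \cite{N99}. Put $\beta_0:=0$ and
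\[
\beta_r:=x_r+\sum_{r<t<r^{(+)}}a_{i_r,i_t}x_t+x_{r^{(+)}},\qquad
\xi^{(k)}:=-x_{\iota^{(k)}}-\sum_{t<\iota^{(k)}}a_{k,i_t}x_t,\qquad
\lambda^{(k)}:=\lambda_k+\xi^{(k)}.
\]
Put $\beta_r^{(-)}:=\beta_{r^{(-)}}$ if $r^{(-)}>0$, and $\beta_r^{(-)}:=-\lambda^{(i_r)}$ otherwise. For $\vp=c+\sum_r\vp_rx_r$ define
\[
S_r\vp:=\begin{cases}\vp-\vp_r\beta_r&\text{if }\vp_r>0,\\ \vp-\vp_r\beta_{r^{(-)}}&\text{if }\vp_r\leq0,\end{cases}
\qquad
\hS_r\vp:=\begin{cases}\vp-\vp_r\beta_r&\text{if }\vp_r>0,\\ \vp-\vp_r\beta^{(-)}_r&\text{if }\vp_r\leq0.\end{cases}
\]
Under repeated application of the operators $S_r$, the coordinate functions generate a set $\Xi_\iota$, and $\xi^{(k)}$ generates a set $\Xi_\iota^{(k)}$. Under the operators $\hS_r$, the coordinate functions and $\lambda^{(1)},\dots,\lambda^{(n)}$ generate a set $\Xi_\iota[\lambda]$.

\begin{defn}[\cite{NZ,N99}]
The \emph{positivity condition} requires that every $\vp\in\Xi_\iota$ satisfy $\vp_r\geq0$ whenever $r^{(-)}=0$. The \emph{strict positivity condition} requires the same of every element of $\Xi_\iota\cup\bigcup_k\Xi^{(k)}_\iota$ other than $\xi^{(1)},\dots,\xi^{(n)}$. The pair $(\iota,\lambda)$ is \emph{ample} if every element of $\Xi_\iota[\lambda]$ has a non-negative constant term.
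\end{defn}

The next theorem is needed only to translate the results into statements about crystals.

\begin{thm}[\cite{NZ,N99}]\label{NZN}
\begin{enumerate}
\item[{\rm(i)}] Under the positivity condition, ${\rm Im}\,\Psi_\iota=\{\mathbf a\in\ZZ^\infty\mid\vp(\mathbf a)\geq0\text{ for all }\vp\in\Xi_\iota\}$.
\item[{\rm(ii)}] If $(\iota,\lambda)$ is ample, then ${\rm Im}\,\Psi^{(\lambda)}_\iota=\{\mathbf a\in\ZZ^\infty\mid\vp(\mathbf a)\geq0\text{ for all }\vp\in\Xi_\iota[\lambda]\}$.
\item[{\rm(iii)}] Under the strict positivity condition, $\varepsilon_k^*(\mathbf a)=\max\{-\vp(\mathbf a)\mid\vp\in\Xi^{(k)}_\iota\}$ for $\mathbf a\in{\rm Im}\,\Psi_\iota$.
\end{enumerate}
\end{thm}

\subsection{Adapted sequences}

\begin{defn}[\cite{KaN}]
The sequence $\iota$ is \emph{adapted} if any two neighbours occur alternately in it.
\end{defn}

From now on $\iota$ is adapted. For neighbours $l,j$, put $p_{l,j}:=1$ if $\iota^{(l)}<\iota^{(j)}$ and $p_{l,j}:=0$ otherwise. Let $E_k$ be the set of neighbours $l$ of $k$ with $p_{l,k}=1$. If $r$ is the position of the $m$-th occurrence of $j$, we replace the subscript $r$ by $(m,j)$. Then
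\begin{equation}\label{beta}
\beta_{m,j}=x_{m,j}+x_{m+1,j}+\sum_{l:\,a_{j,l}<0}a_{j,l}\,x_{m+p_{l,j},\,l},\qquad
\xi^{(k)}=-x_{1,k}-\sum_{l\in E_k}a_{k,l}\,x_{1,l}.
\end{equation}
Let $V$ be the $\QQ$-vector space with basis $x_{m,j}$ for \emph{all} $m\in\ZZ$ and $j\in I$. We define $\beta_{m,j}\in V$ by (\ref{beta}) for all $m\in\ZZ$. The linear functions of the previous subsection lie in the subspace $V_+$ spanned by the $x_{m,j}$ with $m\geq1$.

\section{Tableaux descriptions for $B(\infty)$}

Let $\frg$ be of type X, one of ${\rm A}_n$, ${\rm B}_n$, ${\rm C}_n$ $(n\geq2$ for B and C$)$ or ${\rm D}_n$ $(n\geq4)$. We have $a_{n,n-1}=-2$ in type B and $a_{n-1,n}=-2$ in type C. In type D, the only neighbour of $n-1$ and of $n$ is $n-2$. Put $N:=n$ in types B and C, and $N:=n-1$ in type D.

Define $P:I\to\ZZ$ by $P(1)=0$ and $P(l)=P(j)+p_{l,j}$ for neighbours $j<l$. Set
\[
y_{s,j}:=x_{s+P(j),j},\qquad \gamma_{s,j}:=\beta_{s+P(j),j},\qquad y_{s,0}:=y_{s,n+1}:=0 .
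\]
Since $p_{l,j}+p_{j,l}=1$, formula (\ref{beta}) takes a form that does not depend on $\iota$:
\begin{equation}\label{gamma}
\gamma_{s,j}=y_{s,j}+y_{s+1,j}+\sum_{l>j}a_{j,l}\,y_{s,l}+\sum_{l<j}a_{j,l}\,y_{s+1,l}.
\end{equation}

The alphabet $J$ is $\{1<\dots<n+1\}$ in type A, and $\{1<\dots<n<\ovl n<\dots<\ovl1\}$ in types B and C. In type D it is the latter set, except that $n$ and $\ovl n$ are incomparable.

\begin{defn}[\cite{KaN}]\label{boxdef}
For $s\in\ZZ$, the boxes of the letters of $J$ are
\[
\bx{j}{s}:=y_{s,j}-y_{s+1,j-1},\qquad
\bx{\ovl j}{s}:=y_{s+N-j+1,\,j-1}-y_{s+N-j+1,\,j},
\]
with two modifications. In type C, each $y_{t,n}$ in these formulas is replaced by $2y_{t,n}$. In type D,
\begin{gather*}
\bx{n-1}{s}:=y_{s,n-1}+y_{s,n}-y_{s+1,n-2},\qquad
\bx{\ovl n}{s}:=y_{s,n-1}-y_{s+1,n},\\
\bx{\ovl{n-1}}{s}:=y_{s+1,n-2}-y_{s+1,n-1}-y_{s+1,n}.
\end{gather*}
In types C and D there is also an extra symbol $\ovl{n+1}\notin J$, with $\bx{\ovl{n+1}}{s}:=y_{s,n}$. For $T=(j_1,\dots,j_r)$ we put
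\[
[T]_s:=\sum_{i=1}^r\bx{j_i}{s+r-i}\in V .
\]
\end{defn}

\begin{defn}[\cite{KaN}]
We call $k\in I$ \emph{ordinary} if X is A or $k<N$, and \emph{spin} otherwise. The set $\cC_k$ of \emph{columns} is defined as follows.
\begin{itemize}
\item For ordinary $k$, it consists of all $(j_1,\dots,j_k)\in J^k$ with $j_1\ngeq j_2\ngeq\dots\ngeq j_k$.
\item In type B, $\cC_n$ consists of the sequences $j_1<\dots<j_n$ that contain exactly one of $l,\ovl l$ for each $l\in I$.
\item In type C, $\cC_n$ consists of all $(\ovl{n+1},j_2,\dots,j_r)$ with $r\geq1$ and $\ovl n\leq j_2<\dots<j_r\leq\ovl1$.
\item In type D, the sequences of this last form make up $\cC_n$ if $r$ is odd, and $\cC_{n-1}$ if $r$ is even.
\end{itemize}
Finally,
\[
\Tab_{{\rm X},\iota}:=\{[T]_s\mid k\in I,\ T\in\cC_k,\ s\geq1-P(k)\}.
\]
\end{defn}

The \emph{top column} $T_k\in\cC_k$ is $(1,\dots,k)$, except that $T_n=(\ovl{n+1})$ in types C and D, and $T_{n-1}=(\ovl{n+1},\ovl n)$ in type D. In each case the sum telescopes to $[T_k]_s=y_{s,k}$.

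\begin{thm}[\cite{KaN}]\label{thmInf}
We have $\Xi_\iota=\Tab_{{\rm X},\iota}$, and $\iota$ satisfies the positivity condition.
\end{thm}

\section{Tableaux descriptions for $B(\lambda)$}

\begin{defn}[\cite{KaN2}]\label{lamdef}
Let $k\in I$ and $u:=-P(k)$. We define a set $\cT_k$ according to $E_k$.
\begin{enumerate}
\item[(a)] If $E_k=\emptyset$, then $\cT_k:=\{-x_{1,k}\}$.
\item[(b)] If $E_k\neq\emptyset$ contains all neighbours of $k$, then $\cT_k:=\{[T]_u\mid T\in\cC_k,\ T\neq T_k\}$.
\end{enumerate}
In the remaining cases $k$ has at least two neighbours.
\begin{enumerate}
\item[(c)] If $E_k$ is the set of neighbours larger than $k$, then $\cT_k:=\{\bx{t}{u}\mid t\in J,\ t\geq k+1\}$.
\item[(d)] If $E_k=\{k-1\}$, then $\cT_k:=\{\bx{t}{u-N+k}\mid t\in J,\ t\geq\ovl k\}$ in types B, C and D. In type A, $\cT_k:=\{[U_l]_{u-n+k}\mid1\leq l\leq k\}$, where $U_l$ is $(1,\dots,n+1)$ with $l$ omitted.
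\end{enumerate}
The only other cases occur in type D with $k=n-2$. Write $\{l,l'\}=\{n-1,n\}$.
\begin{enumerate}
\item[(e)] If $E_k=\{l\}$, then $\cT_k:=\{x_{1,l}-x_{1,k},\ -x_{2,l}\}$.
\item[(f)] If $E_k=\{n-3,l\}$, then $\cT_k:=\{[T]_{u-1}\mid T\in\cC_{l'},\ T\neq T_{l'},T'_{l'}\}$, where $T'_{n-1}:=(\ovl{n+1},\ovl{n-1})$ and $T'_n:=(\ovl{n+1},\ovl n,\ovl{n-1})$.
\end{enumerate}
We set $\Tab_{{\rm X},\iota,k}[\lambda]:=\lambda_k+\cT_k$ and $\Tab_{{\rm X},\iota}[\lambda]:=\{0\}\cup\bigcup_{k\in I}\Tab_{{\rm X},\iota,k}[\lambda]$.
\end{defn}

\begin{rem}
This is \cite[Definition 4.1]{KaN2} with the rows for the different types merged. There the omitted columns are excluded by conditions on the entries, such as $j_k>k$. The subscripts are converted by
\begin{equation}\label{PE}
P(l)=P(k)\quad(l\in E_k,\ l<k),\qquad P(l)=P(k)+1\quad(l\in E_k,\ l>k).
\end{equation}
In \cite{KaN,KaN2} the variables $x_{m,j}$ with $m\leq0$ are set to zero. This makes no difference, because the proof below shows that $\Tab_{{\rm X},\iota}$ and $\cT_k$ lie in $V_+$.
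\end{rem}

The main theorem is the following.

\begin{thm}[{\cite[Theorem 4.2]{KaN2}}]\label{thmMain}
Let $\frg$ be of type ${\rm X}={\rm A},{\rm B},{\rm C}$ or ${\rm D}$, and let $\iota$ be adapted. For every dominant integral weight $\lambda$, the pair $(\iota,\lambda)$ is ample and
\[
\Xi_\iota[\lambda]=\Tab_{{\rm X},\iota}[\lambda]\cup\Tab_{{\rm X},\iota}.
\]
\end{thm}

By Theorem \ref{NZN} (ii), this has the following consequence.

\begin{cor}
${\rm Im}\,\Psi_\iota^{(\lambda)}=\{\mathbf a\in\ZZ^\infty\mid\vp(\mathbf a)\geq0\text{ for all }\vp\in\Tab_{{\rm X},\iota}[\lambda]\cup\Tab_{{\rm X},\iota}\}$.
\end{cor}

\begin{ex}
In type ${\rm D}_4$, take $\iota=(\dots,4,2,3,1,4,2,3,1)$. Then $E_2=\{1,3\}$ and $P(1)=P(2)=P(4)=0$, $P(3)=1$. Case (f) applies to $k=2$, and six of the eight columns of $\cC_4$ remain. They give
\[
\cT_2=\{x_{1,1}+x_{1,3}-x_{1,2},\ \ x_{1,3}-x_{2,1},\ \ x_{1,1}-x_{2,3},\ \ x_{1,2}-x_{2,1}-x_{2,3},\ \ x_{1,4}-x_{2,2},\ \ -x_{2,4}\}.
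\]
\end{ex}

\begin{thm}[{\cite[Theorem 4.6]{KaN2}}]\label{thmStar}
In the same setting, $\iota$ satisfies the strict positivity condition, and $\varepsilon^*_k(\mathbf a)=\max\{-\vp(\mathbf a)\mid\vp\in\cT_k\}$ for $\mathbf a\in{\rm Im}\,\Psi_\iota$.
\end{thm}

\section{Actions of the operators $\tS_{m,j}$}

\subsection{Descents}\label{descents}

For $(m,j)\in\ZZ\times I$ and $\vp=\sum\vp_{m,j}x_{m,j}\in V$, put
\[
\tS_{m,j}\vp:=\begin{cases}\vp-\vp_{m,j}\beta_{m,j}&\text{if }\vp_{m,j}>0,\\ \vp-\vp_{m,j}\beta_{m-1,j}&\text{if }\vp_{m,j}\leq0.\end{cases}
\]
In the first case we call the step $\vp\to\tS_{m,j}\vp$ a \emph{descent at $(m,j)$}. Let $\cD(\vp)$ consist of $\vp$ and all functions obtained from it by successive descents.

Order the pairs $(m,j)$ lexicographically by $(m,\iota^{(j)})$. By (\ref{beta}),
\begin{equation}\label{tri}
\beta_{m,j}=x_{m,j}+(\text{a combination of later variables}).
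\end{equation}
Hence the $\beta_{m,j}$ are linearly independent. A descent at $(m,j)$ removes $x_{m,j}$ and brings in only later variables. In particular, descents preserve $V_+$.

\subsection{Moves of columns}

We draw the covering relations of $J$ as arrows, each with a \emph{colour} and a \emph{delay}:
\[
\begin{array}{c|c|c|l}
\text{arrow}&\text{colour}&\text{delay}&\text{range}\\ \hline
j\to j+1&j&0&j<n,\text{ and also }j=n\text{ in type A}\\
\ovl{j+1}\to\ovl j&j&N-j&j<n,\text{ types B, C, D}\\
n\to\ovl n&n&0&\text{types B, C}\\
n-1\to\ovl n,\ \ n\to\ovl{n-1}&n&0&\text{type D}
\end{array}
\]
A letter lies on at most one arrow of each colour. Put $w_n:=2$ in type C, and $w_j:=1$ in all other cases.

\begin{lem}\label{boxlem}
\begin{enumerate}
\item[{\rm(i)}] For $a\in J$, the box $\bx{a}{s}$ is the sum of one term for each arrow at $a$. If the arrow has colour $j$ and delay $d$, the term is $w_jy_{s+d,j}$ when it leaves $a$, and $-w_jy_{s+d+1,j}$ when it enters $a$.
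\item[{\rm(ii)}] If $a\to b$ has colour $j$ and delay $d$, then $\bx{a}{s}-\bx{b}{s}=w_j\gamma_{s+d,j}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) restates Definition \ref{boxdef}. For (ii), put $t=s+d$. For $n\to\ovl n$ the difference is $w_n(y_{t,n}+y_{t+1,n})-2y_{t+1,n-1}$. For the four arrows of colour $j\geq n-1$ in type D, it is $y_{t,j}+y_{t+1,j}-y_{t+1,n-2}$. For every other arrow it is
\[
y_{t,j}+y_{t+1,j}-y_{t+1,j-1}-y_{t,j+1},
\]
where $y_{t,j+1}$ is to be read as $2y_{t,n}$ for $j=n-1$ in type C, and as $y_{t,n-1}+y_{t,n}$ for $j=n-2$ in type D. Now compare with (\ref{gamma}).
\end{proof}

Fix $k\in I$ and $s\in\ZZ$. A \emph{replacement} in $T=(j_1,\dots,j_r)$ changes one entry $j_i$ along an arrow, in such a way that consecutive entries in $J$ still satisfy $\ngeq$. If the arrow has colour $j$ and delay $d$, the \emph{label} of the replacement is $(s+r-i+d,\,j)$. The \emph{moves} $T\to U$ in $\cC_k$, with their labels and their \emph{weights} $w$, are the following.
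\begin{itemize}
\item \emph{Ordinary $k$.} The moves are the replacements. A move of colour $j$ has weight $w_j$.
\item \emph{Spin $k$, types C and D.} The moves of colour $j<n$ are the replacements of that colour. The move of colour $n$ inserts after $\ovl{n+1}$ the letter $\ovl n$ (type C) or both letters $\ovl n,\ovl{n-1}$ (type D), provided no inserted letter is already present. Its label is $(s+r-1,n)$. All weights are $1$.
\item \emph{Spin $k$, type B.} The move of colour $n$ is the replacement $n\to\ovl n$, with weight $1$. For $j<n$, the replacements $j\to j+1$ and $\ovl{j+1}\to\ovl j$ are possible for the same columns. Their labels agree, because exactly $n-j-1$ entries lie between the two positions. The move of colour $j$ performs both, and has this label and weight $2$.
\end{itemize}
Thus the weight depends only on $k$ and the colour. At most one move of each colour leaves a spin column.

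\begin{lem}\label{movelem}
Let $T\in\cC_k$, and let $w$ be the weight of the moves of colour $j$.
\begin{enumerate}
\item[{\rm(i)}] If a move $T\to U$ has label $(m,j)$, then $[U]_s=[T]_s-w\gamma_{m,j}$.
\item[{\rm(ii)}] The coefficient of $y_{m,j}$ in $[T]_s$ is
\[
w\cdot\bigl(\#\{\text{moves out of $T$ labelled }(m,j)\}-\#\{\text{moves into $T$ labelled }(m-1,j)\}\bigr).
\]
\item[{\rm(iii)}] If $T\neq T_k$, there is a move into $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For replacements this is Lemma \ref{boxlem} (ii). For insertions, put $t=s+r-1$. Then $y_{t,n}-\gamma_{t,n}$ equals
\[
\bx{\ovl{n+1}}{t+1}+\bx{\ovl n}{t}\quad\text{in type C},\qquad
\bx{\ovl{n+1}}{t+2}+\bx{\ovl n}{t+1}+\bx{\ovl{n-1}}{t}\quad\text{in type D}.
\]

(ii) Let $k$ be ordinary. By Lemma \ref{boxlem} (i), an entry contributes $w_jy_{m,j}$ if it can be pushed forward along an arrow with label $(m,j)$, and $-w_jy_{m,j}$ if it can be pulled back along an arrow with label $(m-1,j)$. Here the column condition is ignored, so we must show that the terms for which it fails cancel.

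Pushing $j_i$ forward can fail only because of $j_{i+1}$, and pulling $j_{i+1}$ back can fail only because of $j_i$. For the colour $j$, both failures occur for exactly the same pairs $(j_i,j_{i+1})$:
\begin{itemize}
\item the source and the target of an arrow of colour $j$;
\item in type D, also $(\ovl n,n)$ if $j=n-1$, and $(n,\ovl n)$ if $j=n$.
\end{itemize}
In each such pair the arrows involved have the same delay, and the subscript of the box of $j_i$ exceeds that of $j_{i+1}$ by one. So the two terms cancel, as required.

The same count applies to the spin columns of type B, where the replacements of colour $j<n$ pair up into moves in both directions. It also applies to $(j_2,\dots,j_r)$ for the spin columns of types C and D when $j<n$. There remains $j=n$ in these two types. Put $t=s+r-1$. In type C, the part of $[T]_s$ of colour $n$ is $y_{t,n}$ if $\ovl n$ is absent and $-y_{t,n}$ if it is present. In type D, it is $y_{t,n}$, $0$ or $-y_{t-1,n}$ according as none, one or both of $\ovl n,\ovl{n-1}$ are present. This agrees with the formula.

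(iii) For ordinary $k$, take the first position $h$ with $j_h\neq h$. Then $j_h>h$, and $j_h$ can be pulled back along any arrow entering it. Now let $k$ be spin. If $T$ contains $\ovl j$ but not $\ovl{j+1}$ for some $j<n$, there is a move of colour $j$ into $T$. Otherwise the barred letters of $J$ in $T$ form an initial segment of $\ovl n,\ovl{n-1},\dots,\ovl1$. In that case either $T=T_k$ or there is a move of colour $n$ into $T$.
\end{proof}

By (i) and linear independence, a non-empty sequence of moves always changes the function $[T]_s$. Since $\cC_k$ is finite, (iii) shows that
\begin{equation}\label{connected}
\text{every column in $\cC_k$ is reached from $T_k$ by moves, and only $T_k$ has the function $y_{s,k}$.}
\end{equation}

\subsection{Columns and descents}

\begin{prop}\label{key}
For $k\in I$ and $s\in\ZZ$, the set $F=\{[T]_s\mid T\in\cC_k\}$ is stable under all the operators $\tS_{m,j}$, and $F=\cD(y_{s,k})$.
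\end{prop}

\begin{proof}
Let $c$ be the coefficient of $y_{m,j}$ in $[T]_s$. We use Lemma \ref{movelem} (i) and (ii). If $c>0$, there is a move out of $T$ labelled $(m,j)$, and it lowers this coefficient by $w$. After $c/w$ such moves we obtain $[T]_s-c\gamma_{m,j}\in F$. If $c<0$, we undo $|c|/w$ moves labelled $(m-1,j)$ in the same way and obtain $[T]_s-c\gamma_{m-1,j}\in F$. So $F$ is stable, and in particular $\cD(y_{s,k})\subset F$.

For the converse, it suffices to show that every $\vp\in F$ other than $y_{s,k}$ arises from an element of $F$ by a descent, since $F$ is finite and descents cannot form a cycle. By Lemma \ref{movelem} (iii), there are moves $U'\to U$ with $[U]_s=\vp$. Among all of them, choose one whose label $(m,j)$ has $j$ minimal and then $m$ minimal. Let $c$ be the coefficient of $y_{m,j}$ in $\vp$. Its coefficient in $[U']_s$ is $c+w$. If $c=0$, then $[U']_s\to\vp$ is a descent and we are done.

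If $c<0$, there is a move into $U$ labelled $(m-1,j)$, which contradicts the choice of $m$.

If $c>0$, there are two moves out of $U'$ labelled $(m,j)$. Hence $k$ is ordinary, and the two moves change different entries, so their arrows have different delays. This is possible only in types B, C and D, with the entry $j$ at some position $i$ and the entry $\ovl{j+1}$ at position $i+N-j$. From $i+N-j\leq k<N$ we get $i<j$. Let $U''$ be the result of the move $\ovl{j+1}\to\ovl j$. Then $[U'']_s=\vp$, and the $i$-th entry of $U''$ is still $j>i$. So the first entry $j_h\neq h$ of $U''$ satisfies $h<j_h\leq j$. Pulling it back gives a move into $U''$ of colour $j_h-1<j$, which contradicts the choice of $j$.
\end{proof}

\begin{ex}
The choice of the move matters. In type ${\rm B}_3$, the coefficient of $y_{s+1,2}$ in $[2,\ovl3]_s$ is $2$. The descent from this function therefore leads to $[3,\ovl2]_s$ and skips $[2,\ovl2]_s=[3,\ovl3]_s$. The skipped function is obtained from $[1,\ovl2]_s$ by a descent of colour $1$.
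\end{ex}

\section{Proof of Theorems \ref{thmInf}, \ref{thmMain} and \ref{thmStar}}

\subsection{From $B(\infty)$ to $B(\lambda)$}

The following proposition holds for any symmetrizable $\frg$.

\begin{prop}\label{reduction}
Let $\iota$ be adapted, and suppose that every set $\cD(x_{s,k})$ with $s\in\ZZ$, $k\in I$ is stable under all the $\tS_{m,j}$. Then the positivity and strict positivity conditions hold, and
\begin{gather*}
\Xi_\iota=\bigcup_{s\geq1,\ k\in I}\cD(x_{s,k}),\qquad
\Xi^{(k)}_\iota=\cD(\xi^{(k)}),\\
\Xi_\iota[\lambda]=\Xi_\iota\cup\{0\}\cup\bigcup_{k\in I}\bigl(\lambda_k+\cD(\xi^{(k)})\bigr).
\end{gather*}
In particular, $(\iota,\lambda)$ is ample.
\end{prop}

\begin{proof}
For $\vp\in V_+$, a constant $c$ and $m\geq1$, the definitions give
\begin{equation}\label{agree}
\hS_{m,j}(c+\vp)=c+S_{m,j}\vp=c+\tS_{m,j}\vp\qquad\text{unless $m=1$ and $\vp_{1,j}<0$.}
\end{equation}
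Every $\psi\in\cD(x_{s,k})$ can be written uniquely as $x_{s,k}-\sum c_{m,j}(\psi)\beta_{m,j}$. The coefficients are non-negative, and $c_{m,j}(\psi)>0$ exactly when a chain of descents from $x_{s,k}$ to $\psi$ contains a descent at $(m,j)$. If $\psi_{m,j}<0$, then $\tS_{m,j}\psi\in\cD(x_{s,k})$ by hypothesis. Passing to this function lowers $c_{m-1,j}$ and changes no other coefficient. Hence
\begin{equation}\label{neg}
\psi_{m,j}<0\quad\Longrightarrow\quad c_{m-1,j}(\psi)>0 .
\end{equation}

First let $s\geq1$. Then $\cD(x_{s,k})\subset V_+$ and all $c_{0,j}$ vanish on this set, so (\ref{neg}) gives $\psi_{1,j}\geq0$ for all $j$. By (\ref{agree}), $x_{s,k}$ generates exactly $\cD(x_{s,k})$, both under the $S_{m,j}$ and under the $\hS_{m,j}$. This proves the formula for $\Xi_\iota$ and the positivity condition.

Now let $s=0$. By (\ref{beta}), the only descent from $x_{0,k}$ leads to
\[
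x_{0,k}-\beta_{0,k}=\zeta+\xi^{(k)},
\]
where $\zeta$ is a combination of the variables $x_{0,j}$. By (\ref{tri}), all subsequent descents take place later than $(0,k)$. Hence $c_{0,k}(\psi)=1$ for every $\psi\neq x_{0,k}$. Descents at $(m,j)$ with $m\geq1$ are unaffected by $\zeta$, so
\begin{equation}\label{slice}
\zeta+\cD(\xi^{(k)})=\{\psi\in\cD(x_{0,k})\mid c_{0,j}(\psi)=\delta_{j,k}\text{ for all }j\in I\}.
\end{equation}

Take $\vp\in\cD(\xi^{(k)})$ with $\vp_{m,j}<0$, and put $\psi=\zeta+\vp$. If $m\geq2$, then $\tS_{m,j}$ changes none of the $c_{0,l}(\psi)$, so $\tS_{m,j}\vp\in\cD(\xi^{(k)})$ by (\ref{slice}). If $m=1$, then $j=k$ by (\ref{neg}) and (\ref{slice}). In this case $c_{0,k}(\tS_{1,k}\psi)<1$, which forces $\tS_{1,k}\psi=x_{0,k}$. Therefore $\psi=x_{0,k}-\beta_{0,k}$, that is, $\vp=\xi^{(k)}$.

Thus, on $\cD(\xi^{(k)})$, the exception in (\ref{agree}) occurs only for $\vp=\xi^{(k)}$ and $j=k$, and every other operator with $m\geq1$ keeps us inside this set. In the exceptional case, $S_{1,k}\xi^{(k)}=\xi^{(k)}$ and $\hS_{1,k}\lambda^{(k)}=0$. So $\xi^{(k)}$ generates $\cD(\xi^{(k)})$, and $\lambda^{(k)}$ generates $\{0\}\cup(\lambda_k+\cD(\xi^{(k)}))$. This proves the remaining formulas and strict positivity. The constant terms that occur are $0$ and $\lambda_k\geq0$, so the pair is ample.
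\end{proof}

\subsection{Identification of the tableaux}

\begin{lem}\label{ident}
In types {\rm A, B, C} and {\rm D}, we have $\cD(\xi^{(k)})=\cT_k$ for every $k\in I$.
\end{lem}

\begin{proof}
By (\ref{beta}) and (\ref{PE}), with $u=-P(k)$,
\[
\xi^{(k)}=-y_{u+1,k}-\sum_{l\in E_k,\ l<k}a_{k,l}\,y_{u+1,l}-\sum_{l\in E_k,\ l>k}a_{k,l}\,y_{u,l}.
\]
We follow the cases of Definition \ref{lamdef}.

(a), (e) In (a), $\xi^{(k)}=-x_{1,k}$ has no descent. In (e), the only descent from $\xi^{(k)}=x_{1,l}-x_{1,k}$ leads to $-x_{2,l}$, which has none.

(b) Here $\xi^{(k)}=y_{u,k}-\gamma_{u,k}$ is the result of the only descent from $y_{u,k}$. So $\cD(\xi^{(k)})=\cD(y_{u,k})\setminus\{y_{u,k}\}$, and Proposition \ref{key} and (\ref{connected}) apply.

(c), (d) In (c), $\xi^{(k)}=\bx{k+1}{u}$. In (d) for types B, C and D, $\xi^{(k)}=\bx{\ovl k}{u-N+k}$. By Lemma \ref{boxlem}, the descents from a box follow precisely the arrows leaving its letter, and the arrows generate the order of $J$. In (d) for type A, $\xi^{(k)}=[U_k]_{u-n+k}$. The moves in $\cC_n$ form the chain $U_{n+1}\to\dots\to U_1$, and by Lemma \ref{movelem} these moves are exactly the descents.

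(f) We have the chain
\[
y_{u-1,l'}\ \longrightarrow\ y_{u,k}-y_{u,l'}\ \longrightarrow\ y_{u,l}+y_{u+1,n-3}-y_{u+1,k}=\xi^{(k)},
\]
in which each step is the only possible descent. So $\cD(\xi^{(k)})$ is $\cD(y_{u-1,l'})$ with the first two functions of the chain removed. These are the functions of $T_{l'}$ and $T'_{l'}$. No other column has either function, because the only move out of $T_{l'}$ leads to $T'_{l'}$, so by (\ref{connected}) every other column is reached from $T'_{l'}$ by a non-empty sequence of moves. Proposition \ref{key} now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmInf}, \ref{thmMain} and \ref{thmStar}]
Since $x_{s,k}=y_{s-P(k),k}$, Proposition \ref{key} verifies the hypothesis of Proposition \ref{reduction} and identifies $\bigcup_{s\geq1,\,k}\cD(x_{s,k})$ with $\Tab_{{\rm X},\iota}$. This gives Theorem \ref{thmInf}. Substituting Lemma \ref{ident} into the other formulas of Proposition \ref{reduction} gives Theorem \ref{thmMain}, together with strict positivity and $\Xi_\iota^{(k)}=\cT_k$. Theorem \ref{thmStar} then follows from Theorem \ref{NZN} (iii).
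\end{proof}

\begin{thebibliography}{99}

\bibitem{FM} E. Frenkel, E. Mukhin, Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras, Comm. Math. Phys. 216 (2001), 23--57.

\bibitem{H} A. Hoshino, Polyhedral realizations of crystal bases for quantum algebras of finite types, J. Math. Phys. 46 (2005); arXiv:math/0507056.

\bibitem{Ka1} Y. Kanakubo, Polyhedral realizations for crystal bases of integrable highest weight modules and combinatorial objects of type ${\rm A}^{(1)}_{n-1}$, ${\rm C}^{(1)}_{n-1}$, ${\rm A}^{(2)}_{2n-2}$, ${\rm D}^{(2)}_{n}$, arXiv:2301.05800.

\bibitem{Ka2} Y. Kanakubo, A conjecture on monomial realizations and polyhedral realizations for crystal bases, arXiv:2503.06417.

\bibitem{KaN} Y. Kanakubo, T. Nakashima, Adapted sequence for polyhedral realization of crystal bases, arXiv:1904.10919.

\bibitem{KaN2} Y. Kanakubo, T. Nakashima, Adapted sequences and polyhedral realizations of crystal bases for highest weight modules, arXiv:2005.05966.

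\bibitem{K1} M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, Duke Math. J. 63 (1991), 465--516.

\bibitem{K3} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. 71 (1993), 839--858.

\bibitem{K4} M. Kashiwara, Realizations of crystals, Contemp. Math. 325 (2003), 133--139.

\bibitem{KS} A. Kuniba, J. Suzuki, Analytic Bethe ansatz for fundamental representations of Yangians, Comm. Math. Phys. 173 (1995), 225--264.

\bibitem{L} G. Lusztig, Canonical bases arising from quantized enveloping algebras, J. Amer. Math. Soc. 3 (1990), 447--498.

\bibitem{Nj} H. Nakajima, $t$-analogs of $q$-characters of quantum affine algebras of type $A_n$, $D_n$, Contemp. Math. 325 (2003), 141--160.

\bibitem{N99} T. Nakashima, Polyhedral realizations of crystal bases for integrable highest weight modules, J. Algebra 219 (1999), 571--597.

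\bibitem{NZ} T. Nakashima, A. Zelevinsky, Polyhedral realizations of crystal bases for quantized Kac--Moody algebras, Adv. Math. 131 (1997), 253--278.

\end{thebibliography}

\end{document}
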